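\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Toeplitz matrices without the winding condition]{Generalised eigenvector expansion of infinite Toeplitz matrices without the winding condition}
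\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwaśnicki and Wszoła expanded the infinite Toeplitz matrix $T = (a_{k-l})$ in real generalised eigenvectors when $(a_k)$ and $(a_{-k})$ are summable and completely monotone, and a certain curve winds around $0$. We prove an expansion that needs neither the winding condition nor summability. It holds whenever both sequences are moment sequences of measures on $[-1,1]$ and the powers of $T$ exist. We also show that the winding condition amounts to two explicit inequalities, and that it is necessary for the original formula. When one of the inequalities is strictly reversed, we determine the rows for which the original integral converges, and we find the missing term, which comes from a Jordan chain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The subject of this paper is the spectral expansion of the infinite, typically non-normal, Toeplitz matrix
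\[
 T = (a_{k-l} : k, l \ge 0),
\]
where $a_0$ is real and
\begin{equation}\label{eq:moments}
 a_k = \int_{[-1,1]} s^{k-1} \mu_+(ds), \qquad a_{-k} = \int_{[-1,1]} s^{k-1} \mu_-(ds) \qquad (k \ge 1)
\end{equation}
for finite nonnegative measures $\mu_\pm$, not both zero. We call such a sequence $(a_k)$ \emph{admissible} if the multiple series that define the entries of $T^2, T^3, \ldots$ converge absolutely. This requirement is what gives a meaning to $P(T)$ for polynomials $P$, and it is automatic for summable sequences.

Measures on $[0,1]$ correspond to completely monotone $(a_k)$ and $(a_{-k})$, that is, to the AM/CM sequences of Kwaśnicki and Wszoła~\cite{kw}. Theorem~1.1 in~\cite{kw} expands $P(T)$ in real generalised eigenvectors for summable AM/CM sequences, provided that the \emph{spine}
\[
 \Gamma = \{z \in \C : \im z > 0, \, \hat a(z) \in \R\}
\]
\emph{winds around $0$}, which means that one of its arcs joins $(0,\infty)$ with $(-\infty,0)$. Here
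\begin{equation}\label{eq:symbol}
 \hat a(z) = a_0 + \int \frac{z}{1-sz} \, \mu_+(ds) + \int \frac{1}{z-s} \, \mu_-(ds)
\end{equation}
is the \emph{symbol} of $T$. In the summable case it equals $\sum a_k z^k$ on the unit circle.

We obtain an expansion for every admissible sequence, and we decide exactly when the formula of~\cite{kw} is true. The answer depends on two numbers in $[-\infty,\infty)$:
\[
 \kappa = a_1 - \int \frac{\mu_-(ds)}{s^2} \, , \qquad \check\kappa = a_{-1} - \int \frac{\mu_+(ds)}{s^2} \, .
\]
At least one of them is negative (Lemma~\ref{lem:basic}), and transposition of $T$ exchanges them. Nothing is lost, therefore, by the normalisation $\check\kappa < 0$, which we adopt throughout the introduction.

The spectral parameter ranges over the possibly unbounded interval
\[
 I = (\lambda_-, \lambda_+), \qquad \lambda_\pm = a_0 \pm \int \frac{(\mu_+ + \mu_-)(ds)}{1 \mp s} \, .
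\]
Let $\G$ be the class of functions $G(x) = \int (1-sx)^{-1} \sigma(ds)$, where $\sigma$ is a probability measure on $[-1,1]$. We show in Section~\ref{sec:fact} that for each $\lambda \in I$ there is a unique factorisation
\begin{equation}\label{eq:fact}
 \hat a(z) - \lambda = c \, \frac{(z-\gamma)(z-\ol\gamma)}{z} \, G^+_\lambda(z) \, G^-_\lambda(z^{-1})
\end{equation}
with $c = c(\lambda) > 0$, $\gamma = \gamma(\lambda)$ in the closed upper half-plane, and $G^\pm_\lambda \in \G$. The path $\gamma$ is continuous, and the spine is its non-real part: $\Gamma = \gamma(\Lambda)$, where $\Lambda = \{\lambda \in I : \im \gamma(\lambda) > 0\}$. Define real numbers $g_j(\lambda)$, $q_l(\lambda)$ and $p_k(\lambda)$ by
\begin{gather}
\label{eq:gq}
 \sum_{j=0}^\infty g_j(\lambda) x^j = \frac{1}{c \, G^+_\lambda(x)} \, , \qquad
 \sum_{l=0}^\infty q_l(\lambda) y^l = \frac{1}{(1-\gamma y)(1-\ol\gamma y) G^-_\lambda(y)} \, , \\
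\label{eq:p}
 p_k(\lambda) = -\sum_{j=0}^k g_{k-j}(\lambda) \im \bigl(\gamma(\lambda)^{-j-1}\bigr) ,
\end{gather}
with $p_k = 0$ outside $\Lambda$. The sequences $(p_k(\lambda))$ and $(q_l(\lambda))$ are the generalised eigenvectors and co-eigenvectors of $T$. In this notation the formula of~\cite{kw} reads
\begin{equation}\label{eq:plain}
 (P(T))_{k,l} = \frac{1}{\pi} \int_\Lambda P(\lambda) p_k(\lambda) q_l(\lambda) \, d\lambda ;
\end{equation}
see Remark~\ref{rem:compare}. To make it true in general, it suffices to lift the path $\gamma$, including its real parts, slightly above the origin. For $\eps > 0$ and $\lambda \in I$, let $p_k^\eps(\lambda)$ be given by~\eqref{eq:p} with $\gamma(\lambda) + i\eps$ in place of $\gamma(\lambda)$ if $|\gamma(\lambda)| < \frac12$, and let $p_k^\eps(\lambda) = p_k(\lambda)$ otherwise.

\begin{theorem}\label{thm:main}
Let $(a_k)$ be admissible, with $\check\kappa < 0$. For every polynomial $P$ and all $k, l \ge 0$,
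\begin{equation}\label{eq:main}
 (P(T))_{k,l} = \lim_{\eps \to 0^+} \frac{1}{\pi} \int_I P(\lambda) p_k^\eps(\lambda) q_l(\lambda) \, d\lambda .
\end{equation}
The integrals converge absolutely, and they differ from the limit by $O(\eps)$.
\end{theorem}

The second theorem tells when one may put $\eps = 0$.

\begin{theorem}\label{thm:iff}
For an admissible sequence with $\check\kappa < 0$, the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $\kappa < 0$;
\item for all $P$, $k$ and $l$, the integral in~\eqref{eq:plain} converges absolutely and~\eqref{eq:plain} holds.
\end{enumerate}
If the sequence is summable, they are also equivalent to each of the following:
\begin{enumerate}[label=\rm(\alph*),start=3]
\item the spine winds around $0$;
\item there are finite, compactly supported signed measures $\nu_{k,l}$ on $\R$ such that $(P(T))_{k,l} = \int P \, d\nu_{k,l}$ for all $P$, $k$ and $l$.
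\end{enumerate}
\end{theorem}

Without the normalisation, the winding condition is thus equivalent to
\begin{equation}\label{eq:balance}
 \int \frac{\mu_-(ds)}{s^2} > a_1 \qquad \text{and} \qquad \int \frac{\mu_+(ds)}{s^2} > a_{-1} .
\end{equation}
By~(d), when it fails, \eqref{eq:plain} cannot be repaired by choosing other eigenvectors or another spectral measure on a bounded interval. The obstruction is located at a single point. If $\kappa \ge 0$, then $\gamma$ passes through $0$ exactly once, at
\[
 \lambda_* = a_0 - \int \frac{\mu_-(ds)}{s} \in I ,
\]
while $g_j$ and $q_l$ are real-analytic near $\lambda_*$ (Lemmas~\ref{lem:zero} and~\ref{lem:holo}).

\begin{theorem}\label{thm:jordan}
Let $(a_k)$ be admissible, with $\kappa \ge 0$.
\begin{enumerate}[label=\rm(\alph*)]
\item Suppose that $\kappa > 0$, and let $k \ge 0$. Then $p_k$ is integrable near $\lambda_*$ if and only if $\int |s|^{-k-2} \mu_-(ds) < \infty$. In that case, for all $P$ and $l$,
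\begin{equation}\label{eq:jordan}
\begin{aligned}
 (P(T))_{k,l} & = \frac{1}{\pi} \int_\Lambda P(\lambda) p_k(\lambda) q_l(\lambda) \, d\lambda \\
 & \qquad + \sum_{j=0}^k \frac{1}{j!} \, \frac{d^j}{dx^j} \Bigl[ b'(x) \, (P g_{k-j} q_l)(b(x)) \Bigr]_{x=0} ,
\end{aligned}
\end{equation}
where $b(x) = \sum_{j=0}^{k+1} \bigl(a_j - \int s^{-j-1} \mu_-(ds)\bigr) x^j = \lambda_* + \kappa x + \ldots$
\item Suppose that $\kappa = 0$. Then~\eqref{eq:plain} holds for $k = 0$, but for every $k \ge 2$ at least one of $p_k$ and $p_{k+1}$ fails to be integrable near $\lambda_*$.
\end{enumerate}
\end{theorem}

The additional term in~\eqref{eq:jordan} is a linear combination of $P(\lambda_*), \ldots, P^{(k)}(\lambda_*)$, in which the coefficient of $P^{(k)}(\lambda_*)$ is
\begin{equation}\label{eq:top}
 \frac{\kappa^{k+1} q_l(\lambda_*)}{k! \, c(\lambda_*)} \, .
\end{equation}
For the rows not covered by Theorem~\ref{thm:jordan}, we do not claim a closed form beyond~\eqref{eq:main}.

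\subsection{Generalised eigenvectors and co-eigenvectors}

Once $\gamma(\lambda)$ is known, the expansion is explicit, because
\begin{equation}\label{eq:explicit}
 G^\pm_\lambda(x) = \frac{1}{1+x} \exp\biggl( \frac{1}{\pi} \int_{-1}^1 \frac{x}{1-sx} \, \bigl|\Arg(\hat a(s^{\mp 1} + 0i) - \lambda)\bigr| \, ds \biggr) ,
\end{equation}
and $c(\lambda)$ is read off from~\eqref{eq:fact}. The next result extends Theorem~1.2 in~\cite{kw}. It also shows that the additional term in~\eqref{eq:jordan} is built from a Jordan chain of the transposed matrix $T^*$.

\begin{proposition}\label{prop:eig}
Let $(a_k)$ be admissible, with $\check\kappa < 0$, and let $\lambda \in I$, $\gamma = \gamma(\lambda)$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $|\gamma| < 1$, or if $\lambda \in \Lambda$ and $\sum_{k \ge 1} |a_k| |\gamma|^k < \infty$, then $T^* q(\lambda) = \lambda q(\lambda)$.
\item If $\lambda \in \Lambda$ and $\sum_{k \ge 1} |a_{-k}| |\gamma|^{-k} < \infty$, then $T p(\lambda) = \lambda p(\lambda)$.
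\item If $\kappa \ge 0$, then the sequences $u_j = \frac{1}{j!} \frac{d^j q}{d\lambda^j}(\lambda_*)$ are summable, and $(T^* - \lambda_*) u_j = u_{j-1}$ for $j \ge 0$, with $u_{-1} = 0$.
\end{enumerate}
\end{proposition}

\subsection{Discussion}

Explicit expansions of self-adjoint Toeplitz operators are due to Rosenblum~\cite{r65}. The closest earlier work is~\cite{kw}, which adapts the theory developed by Kwaśnicki~\cite{k19,k25} for Lévy processes, and which was applied to finite Hermitian matrices in~\cite{w26}. From~\cite{k25,kw} we take the spine, and the idea of dividing $\hat a - \lambda$ by a quadratic polynomial before factorising it. Proposition~6.1 in~\cite{kw} needs no winding condition. It gives the bivariate generating function of the entries of $T^n$ on a set of real arguments, and winding is used there to extract the entries themselves.

Our proofs do not rely on these papers. We work first with rational symbols, whose zeros and poles interlace (a familiar device for the Lévy processes of Rogers~\cite{r83}), and then we pass to the limit. Formula~\eqref{eq:fact} is a relative of the canonical factorisation of generalised Nevanlinna functions~\cite{dlls}, and $\gamma$ is analogous to the path of zeros of nonpositive type studied in~\cite{sww}.

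One entry of a special case is known in free probability. If $\mu_+ = \delta_0$, then by Voiculescu's construction~\cite{v86} the numbers $(T^n)_{0,0}$ are the moments of the law with free cumulants $a_0, a_{-1}, a_{-2}, \ldots$, which is freely infinitely divisible. Such a law has at most one atom~\cite{bv93}, and its density and the mass of the atom are described in~\cite{hs,h12}. These facts correspond to $k = l = 0$ in our theorems.

\subsection{Applications in probability}

Let $(X_n)$ be a random walk on $\Z$ started at $0$, with step distribution $(a_k)$. Then
\[
 \mathbb{P}\bigl[\min\{X_0, \ldots, X_n\} \ge -l, \, X_n = k - l\bigr] = (T^n)_{k,l} .
\]
Theorem~\ref{thm:main} with $P(\lambda) = \lambda^n$, applied to $T$ or $T^*$, gives the joint law of the walk and its minimum for every nontrivial AM/CM step distribution, however asymmetric.

\subsection{Structure of the paper}

Sections~\ref{sec:pre} and~\ref{sec:adm} collect facts about Stieltjes transforms and admissible sequences. The factorisation is constructed in Section~\ref{sec:fact}, and rational symbols are treated in Section~\ref{sec:rat}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:limit}, and the remaining results in Section~\ref{sec:exc}. Section~\ref{sec:ex} contains examples.

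\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $\disk$, $\torus$ and $\C_+$ for the open unit disk, the unit circle and the open upper half-plane. The sum of the moduli of the Taylor or Fourier coefficients of $f$ is denoted by $\|f\|$; this norm is submultiplicative. The letter $C$ stands for a positive constant which may depend on $(a_k)$, on $P$, on fixed indices and on the interval $J$ introduced later, but never on $\lambda$, $\eps$ or the approximation index $n$. We write $A \asymp B$ if $C^{-1} B \le A \le C B$. By linearity, all polynomials $P$ may be taken real.

\subsection{Stieltjes transforms}

If $m : \C_+ \to \C_+$ is holomorphic, then it has the exponential representation~\cite{ad}
\begin{equation}\label{eq:exp}
 \log m(\zeta) = \alpha + \int_\R \biggl( \frac{1}{\lambda-\zeta} - \frac{\lambda}{1+\lambda^2} \biggr) \xi(\lambda) \, d\lambda ,
\end{equation}
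where $\alpha \in \R$ and $\xi(\lambda) = \pi^{-1} \lim_{t \to 0^+} \Arg m(\lambda + it) \in [0,1]$ almost everywhere.

Functions of class $\G$ are holomorphic in $\Omega = (\C \setminus \R) \cup (-1,1)$. If $G \in \G$ has representing measure $\sigma$, then
\[
 B(z) = z^{-1} G(z^{-1}) = \int \frac{\sigma(ds)}{z-s}
\]
is the Stieltjes transform of $\sigma$. The objects associated in this way with $G^\pm$ are denoted by $\sigma^\pm$ and $B^\pm$.

\begin{lemma}\label{lem:G}
The class $\G$ is compact with respect to locally uniform convergence in $\Omega$. Each $G \in \G$ is zero-free in $\Omega$ and positive on $(-1,1)$. Moreover, $|1/G| \le 2$ in $\disk$, and $\|1/G\| \le 4$.
\end{lemma}

\begin{proof}
Compactness is inherited from the probability measures on $[-1,1]$. There are no non-real zeros because $\im B < 0$ in $\C_+$. Since $\re (1-w)^{-1} \ge \frac12$ for $w \in \disk$, we have $\re G \ge \frac12$ in $\disk$. The Nevanlinna representation of $1/B$ gives
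\[
 \frac{1}{G(x)} = 1 - \beta x - x^2 \int_{[-1,1]} \frac{\tau(ds)}{1-sx} \, ,
\]
where $\beta \in [-1,1]$ is the mean of $\sigma$ and $\tau \ge 0$. Adding the inequalities $1/G(x) > 0$ and $1/G(-x) > 0$ and letting $x \to 1^-$, we get $\int (1-s^2)^{-1} \tau(ds) \le 1$. Hence $\|1/G\| \le 2 + \int (1-|s|)^{-1} \tau(ds) \le 4$.
\end{proof}

\section{Admissible sequences}\label{sec:adm}

From now on $(a_k)$ is admissible. The normalisation $\check\kappa < 0$ is not imposed until Section~\ref{sec:path}.

\subsection{The symbol}

The \emph{reversed} sequence $(a_{-k})$ is admissible too. Its symbol is $\hat a(z^{-1})$, its interval $I$ is the same, and the roles of $\mu_+$ and $\mu_-$ are exchanged. Put
\[
 S_+(z) = \int \frac{\mu_+(ds)}{|1-sz|^2} \, , \qquad S_-(z) = \int \frac{\mu_-(ds)}{|z-s|^2} \, ,
\]
so that $\kappa = S_+(0) - S_-(0)$. We use~\eqref{eq:symbol} to define $\hat a(z)$ at every point, real or not, where $S_+$ and $S_-$ are finite. At such points,
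\begin{gather}
\label{eq:im}
 \im \hat a(z) = (S_+(z) - S_-(z)) \im z , \\
\label{eq:diff}
 \frac{\hat a(z) - \hat a(w)}{z-w} = \int \frac{\mu_+(ds)}{(1-sz)(1-sw)} - \int \frac{\mu_-(ds)}{(s-z)(s-w)} \, .
\end{gather}

\begin{lemma}\label{lem:basic}
At most one of the measures $\mu_\pm$ charges $\{-1,1\}$. The symbol is not constant in $\C_+$, and $\min\{\kappa, \check\kappa\} < 0$.
\end{lemma}

\begin{proof}
For odd $k$ we have $a_{\pm k} \ge \mu_\pm(\{-1,1\})$, and $\sum_{k \ge 1} |a_k a_{-k}| < \infty$ because $(T^2)_{0,0}$ exists. This proves the first claim.

If $\hat a$ equals a constant $A$ in $\C_+$, then Stieltjes inversion for $\hat a(z)$ and $\hat a(z^{-1})$ gives $\mu_\pm(ds) = \pm\pi^{-1} \im A \, ds$ on $(-1,1)$. Both measures then vanish on $(-1,1)$, and exactly one of them charges $\{-1,1\}$. Thus $\hat a$ has a pole, a contradiction.

If $\kappa, \check\kappa \ge 0$, then $a_1 \le \int s^{-2} \mu_+(ds) \le a_{-1} \le \int s^{-2} \mu_-(ds) \le a_1$. The two measures would have equal masses and be concentrated on $\{-1,1\}$, which the first claim rules out.
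\end{proof}

Let $M = a_1 + a_{-1}$ and
\[
 E = \{z \in \C : |\re z| \le \tfrac12, \ 0 \le \im z \le 1, \ S_-(z) \le 4M\} .
\]
On $E$ we also have $S_+ \le 4M$. By~\eqref{eq:symbol}, \eqref{eq:diff} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lip}
 |\hat a(z) - a_0| \le 5M , \qquad |\hat a(z) - \hat a(w)| \le 8M |z-w| \qquad (z, w \in E) ,
\end{equation}
and likewise $|\hat a'| \le 8M$ on $E \cap \C_+$. The set $E$ contains the segment $[-\frac12 + i, \frac12 + i]$ and, with each of its points $z$, the vertical segment $[z, \re z + i]$.

\subsection{Elementary sequences}

We call $(a_k)$ \emph{elementary} if $\mu_+$ and $\mu_-$ are supported in finite subsets of $(-1,1)$ and both have an atom at $0$. Then $\kappa = \check\kappa = -\infty$, $\lambda_\pm = \hat a(\pm 1)$, and $\hat a$ is a rational function with simple poles. Its \emph{inner} poles are the atoms of $\mu_-$, and its \emph{outer} poles are the reciprocals of the atoms of $\mu_+$, including $\infty$. A number is \emph{regular} if it is not one of the finitely many critical values of $\hat a$.

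\begin{lemma}\label{lem:real}
If $(a_k)$ is elementary and $\lambda \in \R \setminus \ol I$, then all zeros of $\hat a - \lambda$ are real.
\end{lemma}

\begin{proof}
Let $d$ be the degree of $\hat a$. The poles cut $\R \cup \{\infty\}$ into $d$ arcs. On each of the $d-2$ arcs whose endpoints are both inner or both outer, $\hat a$ takes all real values. At both ends of the arc containing $\pm 1$, $\hat a$ tends to $\pm\infty$. Since $\lambda > \hat a(1)$ or $\lambda < \hat a(-1)$, one of these two arcs contains two more zeros.
\end{proof}

\begin{lemma}\label{lem:approx}
There are elementary sequences $(a_k^{(n)})$, with central term $a_0$ and matrices $T_n$, such that $\mu_\pm^{(n)} \to \mu_\pm$ weakly, $\lambda_\pm^{(n)} \to \lambda_\pm$, and $(P(T_n))_{k,l} \to (P(T))_{k,l}$ for all $P$, $k$ and $l$.
\end{lemma}

\begin{proof}
Pushing $\mu_\pm$ forward by $s \mapsto rs$, where $0 < r < 1$, replaces $a_k$ by $r^{|k|-1} a_k$ for $k \ne 0$. As $r \to 1^-$, all quantities in the statement converge. For the entries of $P(T)$ this follows from admissibility and dominated convergence. For fixed $r$, approximate the new measures weakly by finitely supported measures on $[-r,r]$ with an atom at $0$. Then $\lambda_\pm$ converge, the sequences converge in $\ell^1$, and so the matrices converge in operator norm. A diagonal argument finishes the proof.
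\end{proof}

We fix such an approximation and mark the corresponding objects with the index $n$. Note that $\hat a_n \to \hat a$ locally uniformly in $\C \setminus \R$, and $M_n \to M$.

\section{Factorisation of the symbol}\label{sec:fact}

\subsection{Existence and uniqueness}

\begin{definition}
For $\lambda \in \R$, a \emph{factorisation} of $\hat a - \lambda$ is an identity
\[
 \hat a(z) - \lambda = z^{-1} Q(z) G^+(z) G^-(z^{-1}) = Q(z) G^+(z) B^-(z) \qquad (z \in \C \setminus \R) ,
\]
where $G^\pm \in \G$, and $Q$ is a polynomial of degree at most $2$ which is nonnegative on $\R$.
\end{definition}

By Lemma~\ref{lem:basic}, $Q \ne 0$. Reversal exchanges $G^+$ and $G^-$ and replaces $Q(z)$ by $z^2 Q(z^{-1})$.

\begin{proposition}\label{prop:fact}
\begin{enumerate}[label=\rm(\alph*)]
\item For each $\lambda \in \R$ there is at most one factorisation.
\item Let $f_n$ be symbols of admissible sequences which converge to $\hat a$ locally uniformly in $\C_+$, and let $\lambda_n \to \lambda \in \R$. If each $f_n - \lambda_n$ has a factorisation, then so does $\hat a - \lambda$, and the factors converge.
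\item A factorisation exists for every $\lambda \in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Take a second factorisation, marked by tildes. In $\C_+$ both $B^-$ and $\tilde B^-$ have negative imaginary part, so $\Arg(B^-/\tilde B^-)$ is bounded and harmonic. The ratio $B^-/\tilde B^-$ has a positive limit at each point of $\R \setminus [-1,1]$. Being equal to $\tilde Q \tilde G^+ / (Q G^+)$, it also has a positive limit at all but finitely many points of $(-1,1)$. Hence its argument vanishes, and the ratio is the constant $1$, its value at infinity. By reversal, $G^+ = \tilde G^+$. This proves~(a).

\emph{Step 2.} In~(b), every subsequence has a further subsequence along which $G_n^\pm$ converge to some $G^\pm \in \G$. These limits are zero-free, so $Q_n$ converges as well, and we obtain a factorisation of $\hat a - \lambda$. By~(a), the whole sequence converges.

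\emph{Step 3.} By~(b) and Lemma~\ref{lem:approx}, it is enough to prove~(c) when $(a_k)$ is elementary and $\lambda \in I$ is regular. Then $f = \hat a - \lambda$ has simple zeros and poles, and $f(-1) < 0 < f(1)$. The zeros and poles in $(-1,1)$ can therefore be listed as
\[
 u_1 < d_1 < u_2 < \ldots < d_{N-1} < u_N ,
\]
where the sign of $f$ changes from $-$ to $+$ at each $u_i$, and from $+$ to $-$ at each $d_i$. Inner poles have positive residues, so they are all among the $u_i$. By interlacing,
\begin{equation}\label{eq:B}
 B^-(z) = \frac{\prod_i (z-d_i)}{\prod_i (z-u_i)}
\end{equation}
is the Stieltjes transform of a probability measure on $(-1,1)$. Construct $B^+$ in the same way from $f(z^{-1})$, let $G^\pm \in \G$ correspond to $B^\pm$, and put
\[
 W(z) = G^+(z) B^-(z) = z^{-2} G^-(z^{-1}) B^+(z^{-1}) .
\]
The two expressions show that $W$ has the sign of $f$ on $[-1,1]$ and on $\R \setminus [-1,1]$, respectively. In $\C$, the zeros and poles of $W$ are real and simple, every zero of $W$ is a zero of $f$, and every pole of $f$ is a pole of $W$. Thus $Q = f/W$ is a polynomial, nonnegative on $\R$. At infinity $f$ has a simple pole, while $W$ has a simple zero because $B^+$ has a pole at $0$. So $Q$ has degree $2$.
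\end{proof}

\begin{remark}\label{rem:realzero}
In Step~3, a real zero of $Q$ is double and the zeros of $f = QW$ are simple. Hence the real zeros of $Q$ are precisely those poles of $W$ at which $f$ vanishes. In particular, all zeros of $Q$ are zeros of $f$.
\end{remark}

Almost everywhere on $(-1,1)$, the functions $B^-$ and $\hat a - \lambda$ have the same boundary argument. Applying~\eqref{eq:exp} to $-B^-$, and then reversing the sequence, gives~\eqref{eq:explicit}.

\begin{lemma}\label{lem:zero}
\begin{enumerate}[label=\rm(\alph*)]
\item If $\hat a - \lambda$ has a factorisation with $Q(w) = 0$ and $|w| < 1$, then $S_-(w) \le S_+(w)$ and $\hat a(w) = \lambda$. In particular, $Q(0) = 0$ implies that $\kappa \ge 0$ and $\lambda = \lambda_*$.
\item If $\kappa \ge 0$, then $\lambda_* \in I$, and $Q(0) = 0$ in the factorisation of $\hat a - \lambda_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
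For non-real $w$, (a) follows from~\eqref{eq:im}. If $w$ is real, then $Q(z) = c(z-w)^2$, and as $t \to 0^+$,
\[
 \frac{\hat a(w+it) - \lambda}{it} = c \, G^+(w+it) \int \frac{it \, \sigma^-(ds)}{w+it-s} \to c \, G^+(w) \sigma^-(\{w\}) \ge 0 .
\]
The real part of the left-hand side is $S_+(w+it) - S_-(w+it)$. Monotone convergence gives $S_-(w) \le S_+(w)$, and then dominated convergence gives $\hat a(w) = \lambda$.

In~(b) we have $|\lambda_* - a_0| \le \sqrt{a_1 a_{-1}} \le \frac12 M \le |\lambda_\pm - a_0|$. Equality throughout would force $\mu_+$ and $\mu_-$ to have equal masses and be concentrated at $\mp 1$. So $\lambda_* \in I$ by Lemma~\ref{lem:basic}. By~\eqref{eq:diff} and dominated convergence,
\[
 Q(it) G^+(it) \, \frac{B^-(it)}{it} = \frac{\hat a(it) - \hat a(0)}{it} \to \kappa \ge 0 .
\]
However, $\re (B^-(it)/(it)) = -\int (s^2+t^2)^{-1} \sigma^-(ds) \le -\frac12$ for $0 < t \le 1$. This excludes $Q(0) > 0$.
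\end{proof}

\subsection{The path \texorpdfstring{$\gamma$}{gamma}}\label{sec:path}

In the rest of the paper we assume that $\check\kappa < 0$. Lemma~\ref{lem:zero}(a) for the reversed sequence shows that $Q$ always has degree $2$, so the factorisation takes the form~\eqref{eq:fact}. By Proposition~\ref{prop:fact}(b), the functions $\gamma$, $c$, $g_j$ and $q_l$ are continuous on $I$, and they are the locally uniform limits of $\gamma_n$, $c_n$, $g_j^{(n)}$ and $q_l^{(n)}$. By Lemma~\ref{lem:zero}(a),
\begin{equation}\label{eq:inE}
 \gamma(\lambda) \in E \quad \text{and} \quad \hat a(\gamma(\lambda)) = \lambda \qquad \text{whenever } |\gamma(\lambda)| \le \tfrac12 .
\end{equation}
For the elementary sequences, Remark~\ref{rem:realzero} and continuity give $\hat a_n(\gamma_n(\lambda)) = \lambda$ on all of $I_n$.

Hurwitz's theorem and Lemma~\ref{lem:real} imply that $\hat a(\Gamma) \subseteq \ol I$. The set $\hat a(\Gamma)$ is open in $\R$, so it lies in $I$, and~\eqref{eq:fact} shows that $\Gamma = \gamma(\Lambda)$.

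If $\kappa < 0$, we put $J = \varnothing$. If $\kappa \ge 0$, we put $J = [\lambda_* - \delta, \lambda_* + \delta] \subseteq I$, where $\delta > 0$ is any sufficiently small number.

\begin{lemma}\label{lem:bounds}
For all large $n$ we have $|\gamma_n| \le C$ and $c_n \ge C^{-1}$ on $I_n$, and $|\gamma_n| \ge C^{-1}$ on $I_n \setminus J$. The same bounds hold for $\gamma$ and $c$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_n(\lambda_n) \to 0$ along a subsequence. By~\eqref{eq:inE} and~\eqref{eq:lip}, the numbers $\lambda_n$ are bounded, and we may assume that they converge to some $\lambda$. By Proposition~\ref{prop:fact}(b), $\hat a - \lambda$ has a factorisation with $Q(0) = 0$. Hence $\kappa \ge 0$ and $\lambda = \lambda_*$, so that eventually $\lambda_n \in J$. By reversal, $|\gamma_n(\lambda_n)| \to \infty$ would imply $\check\kappa \ge 0$. This gives both bounds for $\gamma_n$.

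Choose $z_1, z_2 \in \C_+$ with $\hat a(z_1) \ne \hat a(z_2)$. By~\eqref{eq:fact} and the upper bound for $\gamma_n$,
\[
 |\hat a_n(z_1) - \hat a_n(z_2)| \le |\hat a_n(z_1) - \lambda| + |\hat a_n(z_2) - \lambda| \le C c_n(\lambda) ,
\]
which bounds $c_n$ from below. The last claim follows by letting $n \to \infty$.
\end{proof}

\begin{remark}\label{rem:compare}
In~\cite{kw} the sequence is summable and AM/CM, $\sum a_k = 0$, and the spectral parameter is $-\lambda$. For $\lambda \in \Lambda$, the function $-|\gamma| (z-1)^2 (\hat a(z) - \lambda) / ((z-\gamma)(z-\ol\gamma))$ is written there as $F^+(z) F^-(z^{-1})$, where $F^\pm(1-\xi)$ are complete Bernstein functions of $\xi$. Therefore $F^\pm(x)/(1-x)$ are positive multiples of functions in $\G$, and by uniqueness these functions are $G^\pm_\lambda$. The vectors $v^\pm$ of~\cite{kw} are consequently
\[
 v^+ = c \, |G^+_\lambda(\gamma)| \, p(\lambda) , \qquad v^- = |G^-_\lambda(\gamma^{-1})| \im \gamma \; q(\lambda) .
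\]
By~\eqref{eq:fact}, $|\gamma| / |\gamma'| = |\gamma \hat a'(\gamma)| = 2c \, |G^+_\lambda(\gamma) G^-_\lambda(\gamma^{-1})| \im \gamma$. Hence their integrand $\frac{2}{\pi} v_k^+ v_l^- |\gamma'| / |\gamma|$ equals $\frac{1}{\pi} p_k q_l$, and their formula is~\eqref{eq:plain}.
\end{remark}

\section{Toeplitz matrices with rational symbols}\label{sec:rat}

For $\lambda \in \Lambda$, definition~\eqref{eq:p} is equivalent to
\begin{equation}\label{eq:pgf}
 \sum_{k=0}^\infty p_k(\lambda) x^k = \frac{\im \gamma}{(\gamma-x)(\ol\gamma-x)} \, \frac{1}{c \, G^+_\lambda(x)} \, .
\end{equation}
In particular $p_0 = \im \gamma / (c|\gamma|^2) > 0$, while $q_0 = 1$.

\begin{proposition}\label{prop:rat}
Formula~\eqref{eq:plain} holds for elementary sequences. Moreover, for these sequences the function
\begin{equation}\label{eq:m}
 m(\zeta) = \frac{1}{\pi} \int_\Lambda \frac{p_0(\lambda)}{\lambda-\zeta} \, d\lambda \qquad (\zeta \in \C_+)
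\end{equation}
satisfies $m(\lambda + 0i) = -1/(c(\lambda) \gamma(\lambda))$ at every regular $\lambda \in I$.
\end{proposition}

\begin{proof}
We continue the entries of the resolvent to $\C_+$ and compute their boundary values.

\emph{Step 1.} For $\zeta \in \C_+$, the function $\hat a - \zeta$ has no zeros on $\R \cup \{\infty\}$. Denote its zeros in the lower half-plane by $z_i$ and those in $\C_+$ by $w_j$. Their numbers do not depend on $\zeta$. For large $|\zeta|$ there is exactly one zero near each pole. By~\eqref{eq:im}, the zeros near inner poles lie in the lower half-plane, and by reversal those near outer poles lie in $\C_+$. If $s_i$ and $t_j$ are the atoms of $\mu_-$ and $\mu_+$, it follows that $\hat a(z) - \zeta = A^+(z) A^-(z^{-1})$, where
\[
 A^+(x) = K \prod_j \frac{x-w_j}{1-t_j x} \, , \qquad A^-(y) = \prod_i \frac{1-z_i y}{1-s_i y} \, ,
\]
and the real constant $K \ne 0$ does not depend on $\zeta$. Define $R_{k,l}(\zeta)$ by
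\[
 \sum_{k,l \ge 0} R_{k,l}(\zeta) x^k y^l = \frac{1}{(1-xy) A^+(x) A^-(y)} \, .
\]
Each $R_{k,l}$ is a polynomial in the $z_i$ and the $w_j^{-1}$, symmetric in each group, and so it is holomorphic in $\C_+$. It is bounded on bounded sets, because $0$ and $\infty$ are poles of $\hat a$.

\emph{Step 2.} For large $|\zeta|$, the functions $A^\pm$ have no zeros or poles in $\ol\disk$. As in the classical Wiener--Hopf method~\cite[Chapter~1]{bs}, $T - \zeta = UL$, where $U$ and $L$ are the upper and lower triangular Toeplitz matrices with symbols $A^-(z^{-1})$ and $A^+(z)$. Their inverses have the reciprocal symbols, and so the entries of $(T-\zeta)^{-1} = L^{-1} U^{-1}$ are $R_{k,l}(\zeta)$. Write $P(T) = -\frac{1}{2\pi i} \oint P(\zeta) (T-\zeta)^{-1} d\zeta$, with the integral over a large circle $|\zeta| = \rho$. Using the symmetry under complex conjugation, and moving the upper semicircle to the real axis, we get
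\begin{equation}\label{eq:jump}
 (P(T))_{k,l} = \frac{1}{\pi} \int_{-\rho}^\rho P(\lambda) \im R_{k,l}(\lambda + 0i) \, d\lambda .
\end{equation}
By Lemma~\ref{lem:real}, the integrand vanishes almost everywhere outside $I$.

\emph{Step 3.} Let $\lambda \in I$ be regular. As $\zeta \to \lambda$, the $z_i$ tend to the zeros of $\hat a - \lambda$ in the lower half-plane and to the real zeros at which $\hat a' < 0$. In the notation of~\eqref{eq:B}, Remark~\ref{rem:realzero} leaves two cases.
\begin{itemize}
\item If $\gamma \notin (-1,1)$, these limits are the $d_i$ and $\ol\gamma$, and the $u_i$ are the $s_i$. (For real $\gamma$, note that $\hat a(z^{-1})$ increases at $z = \gamma^{-1}$, so that $\hat a'(\gamma) < 0$.)
\item If $\gamma \in (-1,1)$, the limits are the $d_i$, and the $u_i$ are the $s_i$ together with $\gamma = \ol\gamma$.
\end{itemize}
In both cases $A^-(z^{-1})$ tends to $(z-\ol\gamma) B^-(z)$. The boundary values of the factors are therefore
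\[
 A^-(y) = (1-\ol\gamma y) G^-_\lambda(y) , \qquad A^+(x) = c \, (x-\gamma) G^+_\lambda(x) .
\]
For small real $x$ and $y$,
\[
 \frac{1}{1-xy} \im \frac{1}{(x-\gamma)(1-\ol\gamma y)} = \frac{\im \gamma}{|\gamma-x|^2 |1-\gamma y|^2} \, .
\]
Thus $\im R_{k,l}(\lambda + 0i) = p_k(\lambda) q_l(\lambda)$, and~\eqref{eq:jump} becomes~\eqref{eq:plain}. Comparing expansions at infinity, we then find that $m = R_{0,0} = 1/A^+(0)$, which gives the second claim.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

\subsection{Away from the origin}

\begin{lemma}\label{lem:regular}
The function $P p_k q_l$ is integrable over $I \setminus J$, and
\[
 \lim_{n \to \infty} \int_{I_n \setminus J} P p_k^{(n)} q_l^{(n)} \, d\lambda = \int_{I \setminus J} P p_k q_l \, d\lambda .
\]
\end{lemma}

\begin{proof}
For $w \ne 0$ with $\im w \ge 0$ we have
\begin{equation}\label{eq:sine}
 |\im (w^{-j-1})| \le (j+1) |w|^{-j-2} \im w .
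\end{equation}
Lemma~\ref{lem:G} gives $|g_j^{(n)}| \le 2/c_n$. Together with Lemma~\ref{lem:bounds}, this shows that on $I_n \setminus J$,
\[
 |q_l^{(n)}| \le C , \qquad |p_k^{(n)}| \le C p_0^{(n)} , \qquad p_0^{(n)} \le C .
\]
The integrands, extended by zero, converge almost everywhere, so the integrals over bounded sets converge. If $d > \deg P$ and $\rho \ge 1$, the integral of the modulus over $|\lambda| > \rho$ is at most
\[
 \frac{C}{\rho} \int_{I_n} \lambda^{2d} p_0^{(n)}(\lambda) \, d\lambda = \frac{C\pi}{\rho} \, (T_n^{2d})_{0,0} ,
\]
by Proposition~\ref{prop:rat}. This tends to $0$ as $\rho \to \infty$, uniformly in $n$.
\end{proof}

\subsection{Near the origin}

In this subsection $\kappa \ge 0$. We first show that the singularity of the integrand at $\lambda_*$ comes only from the powers of $\gamma$ in~\eqref{eq:p}.

\begin{lemma}\label{lem:holo}
There is a disk $V$ centred at $\lambda_*$ such that, for large $n$, the functions $g_j^{(n)}$ and $q_l^{(n)}$ extend holomorphically from $V \cap \R$ to $V$, with $\sum_j |g_j^{(n)}| + \sum_l |q_l^{(n)}| \le C$ in $V$. The same is true of $g_j$ and $q_l$.
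\end{lemma}

\begin{proof}
Since $\gamma(\lambda_*) = 0$, there is a real neighbourhood of $\lambda_*$ on which $|\gamma_n| \le \frac12$ for large $n$. For $\lambda$ in this neighbourhood, let $\hat g_\lambda$ and $\hat q_\lambda$ be the generating functions~\eqref{eq:gq} for the $n$th sequence. By Lemmas~\ref{lem:G} and~\ref{lem:bounds}, $\|\hat g_\lambda\| \le C$ and $\|\hat q_\lambda\| \le 16$. Formula~\eqref{eq:fact} can be written as
\begin{equation}\label{eq:index}
 (\hat a_n(z) - \lambda) \, \hat g_\lambda(z) \, \hat q_\lambda(z^{-1}) = z ,
\end{equation}
and by continuity this holds on all of $\torus$. Thus $\hat g_\lambda$ and $\hat q_\lambda$ are zero-free in $\ol\disk$, and $\|(\hat a_n - \lambda_*)^{-1}\| \le C$. In a small disk $V$, independent of $n$, the function
\[
 L_\lambda(z) = -\log\biggl(1 - \frac{\lambda - \lambda_*}{\hat a_n(z) - \lambda_*}\biggr) \qquad (z \in \torus)
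\]
is given by a norm convergent power series in $\lambda - \lambda_*$, with $\|L_\lambda\| \le 1$. Split its Fourier series as $L_\lambda^+(z) + L_\lambda^-(z^{-1})$, where $L^\pm_\lambda$ are power series and $L_\lambda^-(0) = 0$. For real $\lambda \in V$, identity~\eqref{eq:index} at $\lambda$ and at $\lambda_*$, together with Liouville's theorem, yields
\[
 \hat g_\lambda = \hat g_{\lambda_*} \exp L_\lambda^+ , \qquad \hat q_\lambda = \hat q_{\lambda_*} \exp L_\lambda^- .
\]
The right-hand sides are the required extensions. The last claim follows from Vitali's theorem.
\end{proof}

Let $\delta$ be so small that $J \subseteq V$ and $|\gamma| < \frac12$ on $J$. Then also $|\gamma_n| < \frac12$ on $J$ for large $n$. For a smooth function $h$ on $J$, with $C^j(J)$ norm $\|h\|_j$, put
\[
 D_{j,n}^\eps(h) = \int_J \frac{h(\lambda)}{(\gamma_n(\lambda) + i\eps)^{j+1}} \, d\lambda \qquad (\eps \ge 0) ,
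\]
and for $\eps > 0$ define $D_j^\eps(h)$ in the same way using $\gamma$. We estimate these integrals by moving the path away from $0$.

Let $\Pi_n$ be the polygonal path that goes from $\gamma_n(\lambda_* - \delta)$ vertically up to the line $\im z = 1$, then horizontally, and then vertically down to $\gamma_n(\lambda_* + \delta)$. By~\eqref{eq:inE}, both $\gamma_n(J)$ and $\Pi_n$ lie in $E_n$. Since $\gamma(\lambda_* \pm \delta) \ne 0$, there is $r > 0$ such that $|z| \ge 3r$ on $\Pi_n$ for large $n$. For a polynomial $H$ and $|x| \le 2r$, let
\[
 \Phi_n(x) = \int_{\Pi_n} \frac{H(\hat a_n(z)) \hat a_n'(z)}{z-x} \, dz ,
\]
and define $\Pi$ and $\Phi$ analogously. These functions are holomorphic in $x$, and by~\eqref{eq:lip},
\begin{equation}\label{eq:Phi}
 |\Phi_n(x)| \le C \sup \{|H(\zeta)| : |\zeta - a_0| \le 6M\} .
\end{equation}
By bounded convergence, $\Phi_n \to \Phi$ uniformly.

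The path $\gamma_n$ is a continuous branch of the inverse of a rational function, so it is absolutely continuous, and we may substitute $z = \gamma_n(\lambda)$, $d\lambda = \hat a_n'(z) dz$. Consider the closed curve formed by $\gamma_n(J)$ followed by $\Pi_n$ run backwards, and let $\ind_n(x)$ be its winding number around $x$. The curve lies in the closed upper half-plane and avoids the poles of $\hat a_n$, which are real. So it does not wind around any of them. For non-real $x$ off the curve with $|x| \le 2r$, the residue theorem gives
\begin{equation}\label{eq:residue}
 \int_J \frac{H(\lambda)}{\gamma_n(\lambda) - x} \, d\lambda = \Phi_n(x) + 2\pi i \ind_n(x) H(\hat a_n(x)) \hat a_n'(x) .
\end{equation}

\begin{lemma}\label{lem:key}
For large $n$ and $0 \le \eps \le r$,
\[
 |D_{j,n}^\eps(h)| \le C \|h\|_{j+1} , \qquad \biggl|\frac{\partial}{\partial\eps} D_{j,n}^\eps(h)\biggr| \le C \|h\|_{j+2} .
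\]
The limit $D_j(h) = \lim_{\eps \to 0^+} D_j^\eps(h)$ exists, $|D_j(h)| \le C\|h\|_{j+1}$, and $D_j(H) = \Phi^{(j)}(0)/j!$ for every polynomial $H$.
\end{lemma}

\begin{proof}
Let $\lambda_n$ be a point where $|\gamma_n|$ attains its minimum over $J$. By~\eqref{eq:lip}, for $\lambda \in J$,
\[
 |\lambda - \lambda_n| \le 8M_n |\gamma_n(\lambda) - \gamma_n(\lambda_n)| \le 16 M_n |\gamma_n(\lambda)| \le 16 M_n |\gamma_n(\lambda) + i\eps| .
\]
If $H$ is the Taylor polynomial of $h$ of degree $j$ at $\lambda_n$, it follows that $|D_{j,n}^\eps(h-H)| \le C\|h\|_{j+1}$. In the lower half-plane $\ind_n = 0$, so differentiating~\eqref{eq:residue} gives
\[
 D_{j,n}^\eps(H) = \Phi_n^{(j)}(-i\eps)/j!
\]
for every polynomial $H$. This extends to $\eps = 0$ by continuity, because $\gamma_n \ne 0$. Now~\eqref{eq:Phi} and Cauchy's estimates give the first bound. The second follows from $\frac{\partial}{\partial\eps} D_{j,n}^\eps = -i(j+1) D_{j+1,n}^\eps$. For $\eps > 0$ we may let $n \to \infty$ in these bounds and identities, and the remaining claims follow.
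\end{proof}

\subsection{Generalised eigenvector expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:inE} and~\eqref{eq:lip}, the set where $|\gamma| < \frac12$ is bounded. Lemmas~\ref{lem:bounds} and~\ref{lem:regular} therefore show that the integral in~\eqref{eq:main} converges absolutely, and that
\begin{equation}\label{eq:outside}
 \int_{I \setminus J} P p_k^\eps q_l \, d\lambda = \int_{I \setminus J} P p_k q_l \, d\lambda + O(\eps) .
\end{equation}
If $\kappa < 0$, then $J = \varnothing$. In this case Proposition~\ref{prop:rat} and Lemmas~\ref{lem:approx} and~\ref{lem:regular} give~\eqref{eq:plain}, and~\eqref{eq:outside} completes the proof.

If $\kappa \ge 0$, put $h_{j,n} = P g_{k-j}^{(n)} q_l^{(n)}$. By Lemma~\ref{lem:holo}, $\|h_{j,n}\|_{j+2} \le C$. Proposition~\ref{prop:rat} and Lemma~\ref{lem:key} give
\[
 \pi (P(T_n))_{k,l} = \int_{I_n \setminus J} P p_k^{(n)} q_l^{(n)} \, d\lambda - \sum_{j=0}^k \im D_{j,n}^\eps(h_{j,n}) + O(\eps) ,
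\]
uniformly in $n$. Letting $n \to \infty$ with $\eps > 0$ fixed, we obtain
\[
 \pi (P(T))_{k,l} = \int_{I \setminus J} P p_k q_l \, d\lambda + \int_J P p_k^\eps q_l \, d\lambda + O(\eps) .
\]
Together with~\eqref{eq:outside}, this is the assertion.
\end{proof}

For $\kappa \ge 0$ and real $h$, write $\Delta_j(h) = -\pi^{-1} \im D_j(h)$. We have just shown that
\begin{equation}\label{eq:split}
 (P(T))_{k,l} = \frac{1}{\pi} \int_{I \setminus J} P p_k q_l \, d\lambda + \sum_{j=0}^k \Delta_j(P g_{k-j} q_l) .
\end{equation}

\section{The exceptional eigenvalue}\label{sec:exc}

Two facts about the case $\kappa \ge 0$ are used below. First, Fatou's lemma applied to $-\im D_0^\eps(1)$ gives
\begin{equation}\label{eq:second}
 \int_J |\gamma|^{-2} \im \gamma \, d\lambda < \infty .
\end{equation}
Second, by~\eqref{eq:diff} and~\eqref{eq:inE}, as $\lambda \to \lambda_*$,
\begin{equation}\label{eq:slope}
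 \frac{\lambda - \lambda_*}{\gamma(\lambda)} = \int \frac{\mu_+(ds)}{1-s\gamma(\lambda)} - \int \frac{\mu_-(ds)}{s(s-\gamma(\lambda))} \to \kappa .
\end{equation}
Indeed, the functions $(s-\gamma(\lambda))^{-1}$ are bounded in $L^2(\mu_-)$ and tend to $s^{-1}$ almost everywhere, so they converge weakly.

\subsection{The Jordan term}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}(a)]
Let $N = k+2$, and let $\Sigma$ be the closed double sector of half-angle $\pi/(8N)$ around the real axis. By~\eqref{eq:slope}, we may choose $\delta$ so small that on $J$ we have $\gamma(\lambda) \in \Sigma$, and $\re \gamma(\lambda)$ has the sign of $\lambda - \lambda_*$. For $z \in \Sigma$ and real $t \ne 0$,
\begin{equation}\label{eq:sector}
 |z - it| \asymp |z| + |t| , \qquad \re \bigl((z^2+t^2)^{-N}\bigr) \asymp (|z|+|t|)^{-2N} .
\end{equation}
The rest of the proof has three steps.

\emph{Step 1.} The closed curve formed by $\gamma(J)$ and $\Pi$ meets the imaginary axis only at $0$, from left to right, and at $i$, from right to left. So for $x = it$ with $0 < t < r$, we have $\ind_n(x) = 1$ for large $n$. Let $H$ be a real polynomial. Pass to the limit in~\eqref{eq:residue} at $x$ and at $\ol x$, and subtract the first identity from the conjugate of the second. By Lemma~\ref{lem:key}, the result is
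\begin{equation}\label{eq:local}
\begin{aligned}
 & \frac{1}{\pi} \int_J \frac{H(\lambda) \im \gamma}{(\gamma-x)(\ol\gamma-x)} \, d\lambda + H(\hat a(x)) \hat a'(x) \\
 & \qquad = \frac{\ol{\Phi(\ol x)} - \Phi(x)}{2\pi i} = \sum_{j=0}^\infty \Delta_j(H) x^j .
\end{aligned}
\end{equation}

\emph{Step 2.} We prove the integrability criterion. Define a finite measure $\omega$ on $\Sigma \setminus \{0\}$ by
\[
 \int \varphi \, d\omega = \frac{1}{2\pi} \int_J \int_{-\im\gamma}^{\im\gamma} \varphi(\re \gamma + iu) \, du \, d\lambda .
\]
Then $\int |z|^{-j} \omega(dz) \asymp \int_J |\gamma|^{-j} \im \gamma \, d\lambda$ for each $j$. For $H = 1$, the first term in~\eqref{eq:local} equals $\int (z-x)^{-2} \omega(dz)$. Hence, for $x = it$ with $0 < t < r$,
\[
 \int \frac{(\omega - \mu_-)(dz)}{(z-x)^2} = \sum_{j=0}^\infty \Delta_j(1) x^j - \int \frac{\mu_+(ds)}{(1-sx)^2} \, .
\]
This extends to $-r < t < 0$ by conjugation, and to $t = 0$ by~\eqref{eq:second}, \eqref{eq:sector} and dominated convergence. Integrating, we see that on the segment $(-ir, ir)$ the function $\int (z-x)^{-1} (\omega - \mu_-)(dz)$ agrees with a function holomorphic in $|x| < r$. Its divided difference at the nodes $it$ and $-it$, each taken $N$ times, is therefore bounded for $0 < t < r/2$. The corresponding divided difference of $x \mapsto (z-x)^{-1}$ is $(z^2+t^2)^{-N}$. Thus
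\[
 \int \re \bigl((z^2+t^2)^{-N}\bigr) \omega(dz) = \int (s^2+t^2)^{-N} \mu_-(ds) + O(1) .
\]
Multiply by $t^{N-1}$ and integrate over $(0, r/2)$. Since $\int_0^{r/2} t^{N-1} (|z|+t)^{-2N} dt \asymp |z|^{-N}$ for $0 < |z| \le 1$, we conclude from~\eqref{eq:sector} that
\begin{equation}\label{eq:equiv}
 \int_J |\gamma|^{-k-2} \im \gamma \, d\lambda < \infty \quad \Longleftrightarrow \quad \int |s|^{-k-2} \mu_-(ds) < \infty .
\end{equation}
As $\gamma \in \Sigma$ and $g_0 = 1/c > 0$, the modulus of the term $j = k$ in~\eqref{eq:p} is comparable to $|\gamma|^{-k-2} \im \gamma$. By~\eqref{eq:sine}, the other terms are $O(|\gamma|^{-k-1} \im \gamma)$. Hence $|p_k| \asymp |\gamma|^{-k-2} \im \gamma$ near $\lambda_*$, and the criterion follows.

\emph{Step 3.} Suppose that both integrals in~\eqref{eq:equiv} are finite. By~\eqref{eq:sector}, the integral in~\eqref{eq:local} may be differentiated $k$ times in $t$ under the integral sign, up to $t = 0$. Similarly, $t \mapsto \hat a(it)$ is of class $C^{k+1}$ up to $t = 0$, with Taylor polynomial $b(it)$. Comparing Taylor coefficients in~\eqref{eq:local}, we find that for $j \le k$,
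\[
 \Delta_j(H) = -\frac{1}{\pi} \int_J H \im(\gamma^{-j-1}) \, d\lambda + \frac{1}{j!} \, \frac{d^j}{dx^j} \Bigl[ b'(x) H(b(x)) \Bigr]_{x=0} .
\]
Both sides are continuous in the norm $\|H\|_{j+1}$, so the identity extends from polynomials to all real smooth functions. Inserting it into~\eqref{eq:split} gives~\eqref{eq:jordan}.
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem~\ref{thm:jordan}(b)]
\emph{Step 1.} We have
\[
 \pi \Delta_0(h) = \lim_{\eps \to 0^+} \int_J h \, \frac{\im \gamma + \eps}{|\gamma + i\eps|^2} \, d\lambda .
\]
By~\eqref{eq:slope}, for every $\eta > 0$ we have $|\lambda - \lambda_*| \le \eta |\gamma(\lambda)|$ near $\lambda_*$. So the upper limit of $\int_J \eps |\gamma + i\eps|^{-2} d\lambda$ is at most $\pi\eta$, and hence it is zero. By~\eqref{eq:second} and dominated convergence, $\pi \Delta_0(h) = \int_J h |\gamma|^{-2} \im \gamma \, d\lambda$. Now~\eqref{eq:split} gives~\eqref{eq:plain} for $k = 0$.

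\emph{Step 2.} Apply $2 \re(u \ol v) = |u|^2 + |v|^2 - |u-v|^2$ to both integrands in~\eqref{eq:slope}, with $v = 1$ and $v = s^{-1}$, respectively. Since $\kappa = 0$,
\[
 2 \re \frac{\lambda - \lambda_*}{\gamma} = S_+(\gamma) - S_-(\gamma) + |\gamma|^2 \biggl( \int \frac{\mu_-(ds)}{s^2 |s-\gamma|^2} - \int \frac{s^2 \mu_+(ds)}{|1-s\gamma|^2} \biggr) .
\]
Here $S_+(\gamma) \ge S_-(\gamma)$ by Lemma~\ref{lem:zero}. By Fatou's lemma, the lower limit of the bracket as $\lambda \to \lambda_*$ is at least $\int s^{-4} \mu_-(ds) - \int s^2 \mu_+(ds)$. This quantity is positive, because
\[
 \int s^{-4} \mu_-(ds) \ge \int s^{-2} \mu_-(ds) = a_1 \ge \int s^2 \mu_+(ds) ,
\]
and equality throughout is excluded by Lemma~\ref{lem:basic}. For small $\delta$, therefore, $\re \gamma(\lambda)$ has the sign of $\lambda - \lambda_*$ on $J$, and
\begin{equation}\label{eq:cube}
 |\gamma(\lambda)|^3 \le C |\lambda - \lambda_*| .
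\end{equation}

\emph{Step 3.} We claim that $\int_J |\gamma|^{-4} \im \gamma \, d\lambda = \infty$. Suppose otherwise, and put $\xi = 1 - \pi^{-1} \Arg \gamma$. Let $\chi$ be the indicator of $(\lambda_*, \infty)$. By Step~2, $|\xi - \chi| \le \im \gamma / (2|\gamma|)$ on $J$, so~\eqref{eq:cube} gives
\begin{equation}\label{eq:dini}
 \int_J \frac{|\xi(\lambda) - \chi(\lambda)|}{|\lambda - \lambda_*|} \, d\lambda < \infty .
\end{equation}
By Proposition~\ref{prop:rat} and Step~1, $p_0^{(n)}/\pi$ and $p_0/\pi$ are probability densities. They converge almost everywhere, and hence in $L^1$. So the functions~\eqref{eq:m} satisfy $m_n \to m$ in $\C_+$. In the representation~\eqref{eq:exp} of $m_n$ we have $\xi_n = 1 - \pi^{-1} \Arg \gamma_n$ on $J$, again by Proposition~\ref{prop:rat}. Taking real parts in~\eqref{eq:exp}, we get
\[
 \log \frac{|m_n(\lambda_* + it)|}{|m_n(\lambda_* + i)|} = \int_J \frac{\lambda - \lambda_*}{(\lambda - \lambda_*)^2 + t^2} \, \xi_n(\lambda) \, d\lambda + O(1) ,
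\]
uniformly in $n$ and $t \in (0,1)$. Let $n \to \infty$, and use~\eqref{eq:dini} to replace $\xi$ by $\chi$. We obtain $\log |m(\lambda_* + it)| = \log(1/t) + O(1)$. But $t \, m(\lambda_* + it) \to 0$ as $t \to 0^+$, by dominated convergence in~\eqref{eq:m}. This contradiction proves the claim.

\emph{Step 4.} Let $Z = \sum_{j=0}^{k+1} g_{k+1-j} \gamma^{-j-1}$. Then $p_{k+1} = -\im Z$ and $p_k = -\im(\gamma Z)$, so that $Z \im \gamma = \ol\gamma p_{k+1} - p_k$. Near $\lambda_*$ we have $|Z| \asymp |\gamma|^{-k-2}$, and therefore
\[
 |\gamma|^{-k-2} \im \gamma \le C (|p_k| + |p_{k+1}|) .
\]
For $k \ge 2$ the left-hand side is not integrable near $\lambda_*$, by Step~3.
\end{proof}

\subsection{The winding condition}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
\emph{Step 1.} That (a) implies (b) was shown in the proof of Theorem~\ref{thm:main}. If $\kappa = 0$, then (b) fails by Theorem~\ref{thm:jordan}(b), since $q_0 = 1$. If $\kappa > 0$, then Theorem~\ref{thm:jordan}(a) applies with $k = 0$. For $P = 1$ and $k = l = 0$, the right-hand side of~\eqref{eq:plain} is then $1 - \kappa/c(\lambda_*)$ instead of $1$.

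\emph{Step 2.} Now let $(a_k)$ be summable, so that $I$ is bounded. Clearly (b) implies (d). Suppose that (d) holds and $\kappa \ge 0$. The right-hand side of~\eqref{eq:split} is continuous in $P$ with respect to the $C^{k+1}$ norm on a large interval, so it equals $\int P \, d\nu_{k,l}$ for all real smooth functions $P$. Testing with functions that vanish near $\lambda_*$, we see that $\nu_{k,0}$ has density $p_k/\pi$ on $\R \setminus \{\lambda_*\}$. Thus every $p_k$ is integrable. By Theorem~\ref{thm:jordan}, $\kappa > 0$ and~\eqref{eq:jordan} holds with $k = 1$ and $l = 0$. In view of~\eqref{eq:top}, this bounds $|P'(\lambda_*)|$ by a constant times the supremum of $|P|$ on a fixed interval, which is impossible. So (d) implies (a).

\emph{Step 3.} On $\torus$ we have $c \, |z-\gamma| |z-\ol\gamma| \le 4 |\hat a(z) - \lambda|$, by~\eqref{eq:fact} and Lemma~\ref{lem:G}. Letting $z \to \pm 1$ and using Lemma~\ref{lem:bounds}, we see that $\gamma$ extends continuously to $\ol I$, with $\gamma(\lambda_\pm) = \pm 1$. If $\kappa < 0$, this path avoids $0$. Its part between the last visit to $(-\infty,0)$ and the next visit to $(0,\infty)$ is an arc of $\Gamma$, so (c) holds. If $\kappa \ge 0$, then for $t > 0$,
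\[
 S_-(it) \le \frac{S_-(0)}{1+t^2} \le \frac{a_1}{1+t^2} \le S_+(it) ,
\]
and equality throughout is excluded by Lemma~\ref{lem:basic}. By~\eqref{eq:im}, $\Gamma$ misses the imaginary axis, and (c) fails.
\end{proof}

\subsection{Eigenvectors}

\begin{proof}[Proof of Proposition~\ref{prop:eig}]
\emph{Step 1.} In~(a), write $q_k = q_k(\lambda)$, and let $\hat q$ be the generating function in~\eqref{eq:gq}. By Lemma~\ref{lem:G}, $\hat q$ is continuous on $\ol\disk \setminus \{\gamma^{-1}, \ol\gamma{}^{-1}\}$, and nonnegative on $[-1,1]$. Moreover, $(q_k)$ is summable if $|\gamma| < 1$, and $q_k = O(|\gamma|^k)$ otherwise. Since $\int |s|^{k-1} \mu_+(ds) \le |a_k| + |a_{k-1}|$, Fubini's theorem applies for small $y$ and gives
\[
 \sum_{l=0}^\infty (T^* q - \lambda q)_l \, y^l = \hat q(y) \biggl( a_0 - \lambda + \int \frac{y \, \mu_-(ds)}{1-sy} \biggr) + \int \frac{\hat q(y) - \hat q(s)}{y-s} \, \mu_+(ds) .
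\]
Denote the right-hand side by $Y(y)$. It is holomorphic near $(-1,1)$. By~\eqref{eq:fact}, $\hat q(y) (\hat a(y^{-1}) - \lambda) = c B^+(y)$, and so for non-real $y$,
\[
 Y(y) = \int \frac{\nu(ds)}{y-s} \, , \qquad \nu(ds) = c \, \sigma^+(ds) - \hat q(s) \mu_+(ds) .
\]
By Stieltjes inversion, $\nu$ is concentrated on $\{-1,1\}$. Let $e = \pm 1$, multiply both expressions for $Y$ by $y - e$, and let $y \to e$ along a non-real segment in $\disk$. Dominated convergence gives $\nu(\{e\}) = -\hat q(e) \mu_-(\{e\}) \le 0$. If $\mu_-(\{e\}) > 0$, then $\mu_+(\{e\}) = 0$ by Lemma~\ref{lem:basic}, and so $\nu(\{e\}) \ge 0$. In every case $\nu(\{e\}) = 0$. Hence $Y = 0$, which proves~(a).

\emph{Step 2.} For $\lambda \in \Lambda$, Step~1 does not use the sign of $\check\kappa$, so it applies to the reversed sequence. Reversal replaces $\gamma$ by $\ol\gamma{}^{-1}$ and, by~\eqref{eq:pgf}, $q_k$ by $p_k/p_0$. This gives~(b). In~(c), the sequence $(a_k)$ is bounded, so by Lemma~\ref{lem:holo} the partial sums of $\sum_k a_{k-l} q_k(\lambda)$ are uniformly bounded holomorphic functions in $V$. By Vitali's theorem, the identity in~(a) may be differentiated term by term at $\lambda_*$. Summability of $u_j$ follows from Lemma~\ref{lem:holo} and Cauchy's formula.
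\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Triangular matrices}

If $\mu_- = 0$, then $\Lambda = \varnothing$, $\kappa = a_1 > 0$, and $b$ is a Taylor polynomial of $\hat a$. For $\lambda = \hat a(x)$ with $x \in (-1,1)$, formula~\eqref{eq:diff} shows that
\[
 \gamma = x , \qquad c \, G_\lambda^+(z) = \frac{\hat a(z) - \hat a(x)}{z-x} \, , \qquad G_\lambda^-(y) = \frac{1}{1-xy} \, , \qquad q_l = x^l .
\]
Only the Jordan term is present in~\eqref{eq:jordan}. It reduces to the coefficient of $x^k$ in $x^l P(\hat a(x))$, as it must.

\subsection{Geometric sequences}

If $\mu_+ = a_1 \delta_\alpha$ and $\mu_- = a_{-1} \delta_\beta$, with $a_{\pm 1} > 0$ and $\alpha, \beta \in [0,1)$, then~\eqref{eq:balance} reads $a_{-1} > \beta^2 a_1$ and $a_1 > \alpha^2 a_{-1}$. This agrees with the condition computed in Section~7.2 of~\cite{kw}.

To see what happens beyond it, fix $\beta \in (0,1)$ and $\theta > 0$. Let $a_1 = 1$, $a_k = 0$ for $k \ge 2$, and $a_{-k} = \theta \beta^{k+1}$ for $k \ge 0$. Then $\kappa = 1 - \theta$ and
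\[
 \hat a(z) - \lambda = \frac{z^2 - (\lambda + \beta\kappa) z + \beta\lambda}{z - \beta} \, .
\]
We find that $\Lambda = (\lambda_1, \lambda_2)$, with $\lambda_{1,2} = \beta (1 \mp \sqrt\theta)^2$. On this interval $c = 1$, $G^+_\lambda = 1$, and
\[
 p_0(\lambda) = \frac{\sqrt{(\lambda - \lambda_1)(\lambda_2 - \lambda)}}{2\beta\lambda} \, , \qquad p_1(\lambda) = \Bigl(\frac{1}{\beta} + \frac{\kappa}{\lambda}\Bigr) p_0(\lambda) .
\]
Thus $p_0/\pi$ is the Marchenko--Pastur density, of total mass $\min\{1, \theta\}$. If $\theta < 1$, then $\lambda_* = 0$, and $c = 1$, $G^+_\lambda = 1$ also near $\lambda_*$. Theorem~\ref{thm:jordan} gives
\begin{align*}
 (P(T))_{0,0} & = \frac{1}{\pi} \int_\Lambda P p_0 \, d\lambda + (1-\theta) P(0) , \\
 (P(T))_{1,0} & = \frac{1}{\pi} \int_\Lambda P p_1 \, d\lambda - \frac{2\theta}{\beta} \, P(0) + (1-\theta)^2 P'(0) .
\end{align*}
In the critical case $\theta = 1$ we have $\pi^{-1} \int p_1 \, d\lambda = 1/\beta \ne 0$. So~\eqref{eq:plain} fails already for $P = 1$, $k = 1$ and $l = 0$, although the integral converges.

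\subsection{Non-summable sequences}

Let $a_1 = 1$, $a_k = 0$ for $k \ge 2$, and $a_{-k} = \theta/(k+\alpha)$ for $k \ge 1$, where $\theta > 0$ and $\alpha > -1$. This sequence is not summable, but it is admissible, because the entries of $T^n$ are finite sums. Here $\mu_-(ds) = \theta s^\alpha ds$ on $(0,1)$. By Theorem~\ref{thm:iff}, formula~\eqref{eq:plain} holds for all $P$, $k$ and $l$ if and only if $\theta > \alpha - 1$. If $\theta < \alpha - 1$, then~\eqref{eq:jordan} applies exactly to the rows $k < \alpha - 1$. For the other rows $p_k$ is not integrable, and the entries are given by Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{ad}
N.~Aronszajn, W.~F.~Donoghue, \emph{On exponential representations of analytic functions in the upper half-plane with positive imaginary part}. J. Analyse Math. 5 (1956/57), 321--388.

\bibitem{bv93}
H.~Bercovici, D.~Voiculescu, \emph{Free convolution of measures with unbounded support}. Indiana Univ. Math. J. 42 (1993), 733--773.

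\bibitem{bs}
A.~Böttcher, B.~Silbermann, \emph{Introduction to Large Truncated Toeplitz Matrices}. Springer, New York, 1999.

\bibitem{dlls}
A.~Dijksma, H.~Langer, A.~Luger, Yu.~Shondin, \emph{A factorization result for generalized Nevanlinna functions of the class $\mathcal N_\kappa$}. Integral Equations Operator Theory 36 (2000), 121--125.

\bibitem{hs}
T.~Hasebe, N.~Sakuma, \emph{Unimodality for free Lévy processes}. arXiv:1508.01285.

\bibitem{h12}
H.-W.~Huang, \emph{Supports, regularity, and $\boxplus$-infinite divisibility for measures of the form $(\mu^{\boxplus p})^{\uplus q}$}. arXiv:1209.5787.

\bibitem{k19}
M.~Kwaśnicki, \emph{Fluctuation theory for Lévy processes with completely monotone jumps}. Electron. J. Probab. 24 (2019). arXiv:1811.06617.

\bibitem{k25}
M.~Kwaśnicki, \emph{Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach}. arXiv:2212.11390.

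\bibitem{kw}
M.~Kwaśnicki, J.~Wszoła, \emph{Generalised eigenvector expansion of infinite Toeplitz matrices with absolutely/completely monotone entries}. arXiv:2606.01986.

\bibitem{r83}
L.~C.~G.~Rogers, \emph{Wiener--Hopf factorization of diffusions and Lévy processes}. Proc. London Math. Soc. 47 (1983), 177--191.

\bibitem{r65}
M.~Rosenblum, \emph{A concrete spectral theory for self-adjoint Toeplitz operators}. Amer. J. Math. 87 (1965), 709--718.

\bibitem{sww}
H.~S.~V.~de Snoo, H.~Winkler, M.~Wojtylak, \emph{Zeros of nonpositive type of generalized Nevanlinna functions with one negative square}. arXiv:1011.2081.

\bibitem{v86}
D.~Voiculescu, \emph{Addition of certain non-commuting random variables}. J. Funct. Anal. 66 (1986), 323--346.

\bibitem{w26}
J.~Wszoła, \emph{Eigenvalues of Hermitian Toeplitz matrices with Fisher--Hartwig symbols}. arXiv:2610.01498.

\end{thebibliography}

\end{document}
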